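\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{Pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{Exact Stability and Optimal Heavy-Traffic Delay of Adaptive S-ALOHA Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In adaptive S-ALOHA, a base station chooses a common transmission probability from past idle, success and collision slots, without seeing the backlog. Wu \emph{et al.} proved that their Fast Adaptive S-ALOHA (FASA) scheme is stable under interrupted Poisson traffic of rate $\lambda<e^{-1}$. We prove that FASA is stable under every stationary ergodic traffic of such a rate. For i.i.d.\ traffic we give necessary and sufficient conditions for ergodicity and for geometric ergodicity, and an explicit threshold between null recurrence and transience at $\lambda=e^{-1}$. We also find the Gamma limit law and the mean of the backlog as $\lambda\uparrow e^{-1}$. Finally, we solve the heavy-traffic control problem over \emph{all} adaptive S-ALOHA schemes. If the arrivals per slot have variance $\sigma^2$, the least possible mean backlog is asymptotic to
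\[
\frac{\sigma^2-e^{-2}+\sigma\sqrt{(e-2)/(e(e-1))}}{2(e^{-1}-\lambda)} .
\]
One scheme, which knows nothing about the traffic, attains this value and minimizes every tail probability of the scaled backlog in the limit. FASA misses the optimum for every choice of its parameters.
\end{abstract}

\section{Introduction}

Event-driven Machine-to-Machine (M2M) traffic reaches the random access channel in bursts. A base station (BS) running slotted ALOHA (S-ALOHA) must then estimate a rapidly changing backlog from very coarse feedback. For this purpose Wu, Zhu, La, Liu and Zhang \cite{Wu} introduced FASA, which enlarges the correction of the estimate during runs of idle or collision slots. Their main theorem (Theorem 2 of \cite{Wu}) states that FASA is geometrically ergodic under interrupted Poisson traffic of rate $\lambda<e^{-1}$. They also note that the proof covers traffic satisfying two tail conditions.

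That theorem does not cover general correlated traffic or the rate $e^{-1}$, and it gives no value for the delay. The near-optimality of FASA is supported in \cite{Wu} by simulation against an ideal policy that sees the backlog. This leaves open how small the delay of an implementable scheme can be.

In this paper we answer these questions. Write $\eps=e^{-1}-\lambda$. We attach to FASA, and to each scheme in a wider class, an explicit \emph{estimation index} $v$, and prove the following.
\begin{itemize}
\item The scheme is stable for all stationary ergodic traffic with $\eps>0$. For i.i.d.\ traffic with $\eps=0$, it passes from null recurrence to transience at $v=e\sigma^2+2-e^{-1}$ (Theorem~\ref{th:stab}).
\item As $\eps\downarrow0$, the stationary backlog multiplied by $\eps$ tends to a Gamma law, and its mean tends to $\frac12(\sigma^2-e^{-2}+v/e)$ (Theorem~\ref{th:ht}).
\item No scheme, whatever its memory or randomization, does better than the Gamma law with index $v^*=\sigma/\sqrt I$. Here $I$ is the Fisher information of one access result. A single scheme attains this bound without knowing the traffic (Theorem~\ref{th:opt}).
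\end{itemize}
The last result is our main contribution. For Poisson traffic it shows that not seeing the backlog multiplies the heavy-traffic delay by $2.02\ldots$, even under the best control.

Section~\ref{sec:rel} reviews earlier work and Section~\ref{sec:model} gives the model. Section~\ref{sec:fasa} defines the schemes and their index. Sections~\ref{sec:stab} and~\ref{sec:delay} treat stability and delay. Section~\ref{sec:num} evaluates the constants, and Section~\ref{sec:con} concludes. The lemmas are proved in the appendices.

\section{Related Work}\label{sec:rel}

\subsubsection*{Adaptive S-ALOHA Schemes}
Hajek and van Loon \cite{HvL} stabilized S-ALOHA by multiplicative updates. Additive updates were studied by Kelly \cite{Kelly} and Mikhailov \cite{Mik}. They include Rivest's Pseudo-Bayesian ALOHA (PB-ALOHA) \cite{Riv}, whose stability was proved by Tsitsiklis \cite{Tsi}. Step sizes chosen by mean-square-error arguments appear in the work of Clare \cite{Clare} and Thomopoulos \cite{Tho}, and we claim no novelty for the form of the update \eqref{eq:gk} below. We know of no earlier lower bound over all schemes that matches an achievable heavy-traffic delay.

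\subsubsection*{Drift Analysis for Stabilization of S-ALOHA}
The proofs in \cite{Tsi,Wu} use Hajek's drift bounds \cite{Haj}. As reported in \cite{FHT}, Foss obtained a stable multiplicative scheme for stationary ergodic input. Thus Theorem~\ref{th:stab}a) extends to FASA a property known for another scheme. Building a Lyapunov function from the limiting drift field follows \cite{Mik,FHT}. We choose a function that is exactly conserved by this field at $\lambda=e^{-1}$, and remove the effect of memory by the standard Poisson-equation correction.

\subsubsection*{Critical and Heavy Traffic}
Our test functions at the critical rate are Lamperti's \cite{Lam}. Borovkov, Fayolle and Korshunov \cite{BFK} proved Gamma limits for nearly critical one-dimensional chains and applied them to ALOHA. In our setting the estimation error is a second coordinate, which changes the shape of the limit. Our converse compares the information supplied by the feedback with the information needed to track the backlog. This principle is familiar from control under communication constraints \cite{TSM}.

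\section{System Model}\label{sec:model}

\subsection{S-ALOHA Based Random Access}
We use the model of \cite{Wu}. In slot $t$, each of the $N_t$ backlogged devices transmits independently with probability $p_t$. The result $Z_t$ is $0$, $1$ or $c$ when zero, one or several devices transmit. With $A_t$ new devices and $B_t=\ind\{Z_t=1\}$,
\[
N_{t+1}=N_t-B_t+A_t .
\]
A \emph{scheme} is any rule that computes $p_t$ from $Z_0,\dots,Z_{t-1}$ and an independent random seed. Splitting algorithms, which treat devices differently, are not schemes in this sense.

Let $P_i(n,p)$ be the probability of result $i$. Its approximation at offered load $\rho=np$ is given by
\[
q_0(\rho)=e^{-\rho},\qquad q_1(\rho)=\rho e^{-\rho},\qquad q_c=1-q_0-q_1 .
\]
Put $\ell(\rho)=e^{-1}-q_1(\rho)$. The score $s(i)=q_i'(1)/q_i(1)$ and the Fisher information are
\[
s(0)=-1,\quad s(1)=0,\quad s(c)=\frac1{e-2},\qquad I=\sum_i q_i(1)s(i)^2=\frac{e-1}{e(e-2)} .
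\]
Let $P^*(n)=\max_pP_1(n,p)$, and call $L(n,p)=P^*(n)-P_1(n,p)$ the \emph{loss}. For an estimate $\hat n\ge1$ we write
\[
\rho=n/\hat n,\qquad r=n+\hat n,\qquad y=(n-\hat n)/r .
\]
Since $\rho=(1+y)/(1-y)$, each $q_i$ extends to a smooth function of $y\in[-1,1]$. The letters $C$ and $c_0$ denote positive constants that may change from line to line.

\begin{lemma}\label{le:prob}
a) $|P_i(n,1/\hat n)-q_i(\rho)|\le C/r$, and $P_1(n,1/\hat n)=q_1(\rho)+1/(er)+O(|y|/r+r^{-2})$.

b) For $n\ge1$, $P^*(n)=e^{-1}+1/(2en)+O(n^{-2})$ and $(n-1+e^{-1})P^*(n)\le n/e$.

c) If $\delta_n\to0$, then $L(n,p)\ge(1-o(1))\min\{|np-1|,\delta_n\}^2/(2e)$ as $n\to\infty$, uniformly in $p$.
\end{lemma}
\begin{proof} See Appendix~\ref{ap:prob}. \end{proof}

\subsection{Traffic Model}
The arrivals are independent of the transmission coins and have finite mean $\lambda=e^{-1}-\eps$. They are i.i.d.\ copies of $A$, except in Theorem~\ref{th:stab}a). In the i.i.d.\ case we assume $\PP(A\ge2)>0$, since otherwise $p_t=1$ avoids all collisions in an initially empty system. When $A$ has finite variance $\sigma^2$, put
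\[
\Sigma^2=\sigma^2+e^{-1}-e^{-2}.
\]

\emph{Heavy traffic} means a family of arrival laws with $\eps\downarrow0$ such that $A^2$ is uniformly integrable and $\E A(A-1)\to\beta>0$. In this regime $\sigma^2$ denotes the limiting variance $\beta+e^{-1}-e^{-2}$. Poisson traffic is an example. So is the interrupted Poisson traffic of \cite{Wu} with any fixed event probability.

Let $\xi_{\eps,H}$ be the law of $\eps N_t$ for $t$ uniform on $\{0,\dots,H-1\}$. A \emph{limit law} is a weak limit on $[0,\infty]$ of such laws, with $\eps\downarrow0$ and $H\ge\eps^{-3}$. The scheme and the initial state may depend on $\eps$.

\begin{lemma}\label{le:any}
The following hold for every scheme, even if it may observe $N_t$.

a) If $\lambda\ge e^{-1}$, then $\{N_t\}$ is not tight.

b) In heavy traffic, no limit law has an atom at $0$.
\end{lemma}
\begin{proof} See Appendix~\ref{ap:any}. \end{proof}

\section{Fast Adaptive S-ALOHA and Regular Schemes}\label{sec:fasa}

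\subsection{Framework}
Let $K_t=(Z_{t-m},\dots,Z_{t-1})$, with $K_0$ arbitrary. A function $g:\{0,1,c\}^m\to\mathbb R$ defines the scheme
\[
p_t=1/\hat N_t,\qquad \hat N_{t+1}=\max\{1,\hat N_t+g(K_{t+1})\}.
\]
Its state is $X_t=(N_t,\hat N_t,K_t)$, and $R_t$, $y_t$ denote the values of $r$, $y$ at $X_t$.

Let $\E_\rho$ denote expectation when the results are i.i.d.\ with law $q(\rho)$. Put $\varphi(\rho)=\E_\rho\,g(K_m)$ and $\gamma=\varphi'(1)$. We call the scheme \emph{regular} if
\begin{enumerate}
\item[(R1)] $g(k)>0$ whenever the word $k$ ends in $c$;
\item[(R2)] $\varphi<0$ on $[0,1)$, $\rho\varphi>\ell$ on $(1,\infty)$, and $\gamma>0$.
\end{enumerate}
By continuity, (R2) gives $\varphi(1)=0$.

FASA has parameters $\eta,\nu>0$ and $m=k_m$. Let $j\le m$ be the length of the final run of equal letters in $k$. According as $k$ ends in $0$, $1$ or $c$, FASA takes
\[
g(k)=-1-\frac{\eta j^\nu}{\Pi(q_0(1))},\qquad g(k)=0,\qquad g(k)=\frac1{e-2}+\frac{\eta j^\nu}{\Pi(q_c(1))},
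\]
where $\Pi(x)=\sum_{i=1}^m(i^\nu-(i-1)^\nu)x^i$. The chain studied in \cite{Wu} is a function of $X_t$.

We also use the schemes with $m=1$ and gain $\kappa>e^{-1}$,
\begin{equation}\label{eq:gk}
g_\kappa(z)=e^{-1}-\ind\{z=1\}+\kappa s(z).
\end{equation}
PB-ALOHA with assumed arrival rate $e^{-1}$ is $g_1$.

\subsection{The Estimation Index}
Let $h(k)=g(k)+\ind\{k\text{ ends in }1\}-e^{-1}$. For the stationary word process at load $\rho=1$, $h$ has mean zero. Define
\begin{equation}\label{eq:v}
\tau^2=\E_1h(K_0)^2+2\sum_{j=1}^{m-1}\E_1[h(K_0)h(K_j)],\qquad
v=\frac{\sigma^2+\tau^2}{2\gamma},\qquad v^*=\frac{\sigma}{\sqrt I}.
\end{equation}
Informally, $v$ is the variance of the estimation error divided by the backlog, when the backlog is large. We write $\mu=(v-1)/(2e)$.

\begin{lemma}\label{le:reg}
FASA and $g_\kappa$ are regular. Every regular scheme has $\tau^2\ge\gamma^2/I$, and hence $v\ge v^*$. For FASA both inequalities are strict. For $g_\kappa$, $v=(\sigma^2+\kappa^2I)/(2\kappa I)$, which equals $v^*$ exactly when $\kappa=v^*$.
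\end{lemma}
\begin{proof} See Appendix~\ref{ap:reg}. \end{proof}

In heavy traffic $\sigma^2>e^{-1}-e^{-2}$, so $v^*>1/2$ is an admissible gain.

\section{Stability Analysis of FASA}\label{sec:stab}

Here \emph{ergodic} means convergence in total variation to a stationary law from every initial state. \emph{Geometrically ergodic} means that this convergence has a geometric rate. Recurrence and transience refer to the state $x_*=(0,1,0\cdots0)$.

\begin{theorem}\label{th:stab}
Consider FASA with any parameters, or any other regular scheme.

a) If $\{A_t\}$ is stationary and ergodic with $\lambda<e^{-1}$, then $\{N_t+\hat N_t\}$ is tight from every initial state.

b) For i.i.d.\ arrivals, $X_t$ is ergodic if and only if $\lambda<e^{-1}$. It is geometrically ergodic if and only if, in addition, $\E e^{\theta A}<\infty$ for some $\theta>0$.

c) Let $\lambda=e^{-1}$, $\sigma^2<\infty$ and $v_{\rm cr}=e\sigma^2+2-e^{-1}$. Then $X_t$ is null recurrent if $v<v_{\rm cr}$ and transient if $v>v_{\rm cr}$. If $v=v_{\rm cr}$ and $\E A^2\log(1+A)<\infty$, it is null recurrent.
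\end{theorem}

\begin{proof}
Step 1 provides one Lyapunov function for all arrival laws. Step 2 uses its first-order drift to prove a) and b). Step 3 uses its second-order drift to prove c).

\subsection*{Step 1 - A Lyapunov Function}
For one slot started from $x=(n,\hat n,k)$, let $\Delta f$ be the increment of $f$. Put
\[
J=1+A,\qquad J_r=\min\{1,J/r\},\qquad \omega(r)=\E[J^2J_r],\qquad \mathcal E=|y|+|\eps|+\omega(r).
\]
Note that $\omega(r)\ge1/r$, and that $\omega(r)\to0$ as $r\to\infty$ if $\E A^2<\infty$.

\begin{lemma}\label{le:V}
There are a function $V(x)\ge1$ and a smooth function $a:[-1,1]\to(0,\infty)$ with $a(0)=1$, depending only on $g$, such that
\[
c_0r\le V\le Cr,\qquad V=n+O(1+r|y|),\qquad |\Delta V|\le CJ,\qquad |\Delta y|\le CJ_r ,
\]
and the following hold.

a) $\Delta V=a(y)(A-e^{-1})+M+O(JJ_r)$, where $M$ is a bounded function of $x$ and the result $Z$, with mean zero given $x$.

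b) If $\lambda\le e^{-1}$ and $A$ has finite variance $\sigma^2$, then
\[
\E\Delta V=-\eps a(y)+\mu/V+O(\mathcal E/r),\qquad \E(\Delta V)^2=\Sigma^2+O(\mathcal E).
\]

c) Under the assumptions of b), for $d\in\{1/2,2\}$ there is a function $F_d=O(r^d)$ with
\[
\E\Delta F_d\le-c_0r^{d-1}y^2+C\eps r^{d-1}+Cr^{d-2}.
\]
Moreover, $|\Delta F_{1/2}|\le CJr^{-1/2}$ and $|\Delta F_2|\le CJ(r+J)$.

The constants depend only on $g$ and, in b) and c), on an upper bound for $\E A^2$. For $g_\kappa$ they are uniform on compact sets of gains.
\end{lemma}
The proof is in Appendix~\ref{ap:V}.

\subsection*{Step 2 - Rates Below $e^{-1}$}
For a), fix an integer $l$ and set
\[
\tilde A_t=\frac1l\sum_{j=0}^{l-1}A_{t+j},\qquad \zeta_t=\frac1l\sum_{j=0}^{l-1}(l-1-j)A_{t+j},\qquad Y_t=V(X_t)+a(y_t)\zeta_t ,
\]
and $J_t=1+A_t$. Since $\zeta_t-\zeta_{t+1}=A_t-\tilde A_t$, Lemma~\ref{le:V}a) gives $Y_{t+1}-Y_t\le\psi_t+M_t$ whenever $R_t>r_0$, where
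\[
\psi_t=-c_0\eps+C|\tilde A_t-\lambda|+C(J_t+\zeta_{t+1})\min\{1,J_t/r_0\}.
\]
The sequence $\psi_t$ is stationary and ergodic. By the $L^1$ ergodic theorem and dominated convergence, we can choose $l$ and then $r_0$ so that $\E\psi_t=-2\delta<0$.

Split the path at the last slot $j<t$ with $R_j\le r_0$, if there is one. This gives
\[
Y_t\le\max\Big\{Y_0+\sum_{i<t}(\psi_i+\delta),\ \max_{j<t}\Big[C(r_0+J_j+\zeta_{j+1})+\sum_{j<i<t}(\psi_i+\delta)\Big]\Big\}
+\max_{j\le t}\sum_{j\le i<t}(M_i-\delta).
\]
The first term is tight by stationarity and the ergodic theorem, applied to the two-sided extension of the arrivals. Given all arrivals, the $M_i$ are bounded martingale differences. Azuma's inequality and a union bound therefore make the second term tight. This proves a).

Now let the arrivals be i.i.d.\ with $\lambda\le e^{-1}$, so that $\PP(A=0)>0$. We claim that from $\{r\le r_0\}$ the chain reaches $x_*$ in a bounded number of slots with probability bounded below. Suppose that nothing arrives. Prescribe a collision when $n\ge2$ and $\hat n<2$, and a success in all other cases with $n\ge1$. By (R1) this empties the system in a bounded number of slots, and each prescribed result has probability bounded below. Idle slots then lead to $x_*$, because $g(0\cdots0)=\varphi(0)<0$. This proves the claim. Since $x_*$ also has a self-loop, the chain is aperiodic and the sets $\{r\le r_0\}$ are small.

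If $\eps>0$, Lemma~\ref{le:V}a) gives $\E\Delta V\le-c_0\eps$ for large $r$. Foster's criterion \cite{MT} gives ergodicity, and also
\begin{equation}\label{eq:hit}
\E_x[\text{time to reach }x_*]\le C_\eps V(x).
\end{equation}
If $A$ has an exponential moment, then $\E e^{\theta\Delta V}\le1-c_0\eps\theta+C\theta^2$ for large $r$ and small $\theta$. So $e^{\theta V}$ has geometric drift, and the chain is geometrically ergodic \cite[Ch.~15]{MT}.

Conversely, ergodicity forces $\lambda<e^{-1}$ by Lemma~\ref{le:any}a). Geometric ergodicity gives the return time to $x_*$ an exponential moment, by Kendall's theorem \cite[Ch.~15]{MT}. This time is at least $A_0$, since at most one device leaves per slot. This proves b).

\subsection*{Step 3 - The Critical Rate}
Let $\eps=0$ and $V_\pm=V\pm F_{1/2}$, so that $V_\pm=V(1+O(r^{-1/2}))$. Let $f(x)$ be $\log\log x$ or $x^{-\delta}$. For large $r$, the second-order Taylor expansion of $\Delta f(V_\pm)$ has remainder $O(J^2J_r|f'(V_\pm)|/r)$. Here we use that $r$ falls by at most a constant in one slot.

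By Lemma~\ref{le:V}b) and c), with $f$ and its derivatives evaluated at $V_\pm$,
\[
\E\Delta f(V_\pm)=\frac{f'}{V_\pm}\Big[\mu+\frac{\Sigma^2}2\frac{V_\pm f''}{f'}\pm V_\pm\E\Delta F_{1/2}+O\big(|y|+\omega(r)+r^{-1/2}\big)\Big].
\]
Also $V_\pm\E\Delta F_{1/2}\le-c_0r^{1/2}y^2+Cr^{-1/2}$. This absorbs the error $O(|y|)$, because $C|y|-c_0r^{1/2}y^2\le C'r^{-1/2}$. Note that $v-v_{\rm cr}=2e(\mu-\Sigma^2/2)$.

For $f=\log\log x$ and the upper sign, the bracket is at most
\[
\mu-\frac{\Sigma^2}2-\frac{\Sigma^2}{2\log V_+}+C\big(\omega(r)+r^{-1/2}\big).
\]
This is negative for large $r$ if $v<v_{\rm cr}$. It is also negative if $v=v_{\rm cr}$ and $\E A^2\log(1+A)<\infty$. Indeed $J_r\log r\le1+\log J$, so $\omega(r)\log r\to0$ by dominated convergence.

Thus $f(V_+)$ is a nonnegative supermartingale outside some set $\{r\le r_0\}$. Almost every path therefore returns infinitely often to a set of bounded $r$. By the claim in Step 2, it visits $x_*$ infinitely often. The recurrence is null by Lemma~\ref{le:any}a).

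For $f=x^{-\delta}$ and the lower sign, the bracket is at least $\mu-(1+\delta)\Sigma^2/2-o(1)$. If $v>v_{\rm cr}$, this is positive for small $\delta$ and large $r$. Since $f'<0$, the function $V_-^{-\delta}$ is a supermartingale outside some set $\{r\le r_0\}$. From a state with sufficiently large $r$, that set is then avoided forever with positive probability. Such states are reachable from $x_*$ because $\PP(A\ge2)>0$. This proves transience.
\end{proof}

\section{Access Delay in Heavy Traffic}\label{sec:delay}

Define the mean backlog of a scheme by $\bar N=\E\limsup_H H^{-1}\sum_{t<H}N_t$. For an ergodic scheme this is the stationary mean, and the mean access delay is $\bar N/\lambda$ by Little's law. Let
\[
\mathcal C(v)=\mu+\frac{\Sigma^2}2=\frac12\Big(\sigma^2-e^{-2}+\frac ve\Big).
\]
Let $G_v$ have the Gamma density $\pi_v(x)\propto x^{2\mu/\Sigma^2}e^{-2x/\Sigma^2}$. Its shape is $2\mathcal C(v)/\Sigma^2>0$ and its mean is $\mathcal C(v)$. For $w\in C_c^\infty(0,\infty)$ put
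\begin{equation}\label{eq:A}
\mathcal A_vw=\frac{\Sigma^2}2w'+\Big(\frac\mu x-1\Big)w=\frac{\Sigma^2}2\,\frac{(w\pi_v)'}{\pi_v}.
\end{equation}

\subsection{Delay of Regular Schemes}

\begin{theorem}\label{th:ht}
In heavy traffic, the stationary backlog $N$ of a regular scheme satisfies
\[
\eps N\Rightarrow G_v,\qquad \eps\,\E N\to\mathcal C(v).
\]
The same holds for $g_{\kappa_\eps}$ with $\kappa_\eps\to\kappa>e^{-1}$, where $v$ is the index of $g_\kappa$.
\end{theorem}

\begin{proof}
Lemma~\ref{le:V}b) gives, from each state,
\begin{equation}\label{eq:V2}
\E\Delta V^2=-2\eps a(y)V+2\mu+\Sigma^2+O(\mathcal E)+o(1),
\end{equation}
where $o(1)$ accounts for the convergence of the variance and the gain. The right side is at most $-c_0\eps r+C$. The comparison theorem \cite[Ch.~14]{MT} gives $\eps\E R\le C$ in stationarity.

In stationarity, any integrable increment $\Delta f$ has mean zero, as one sees by truncating $f$. Applied to $F_2$, this gives $\E[Ry^2]\le C$. By Lemma~\ref{le:any}b), $R\to\infty$ in probability. By uniform integrability of $A^2$, also $\E\,\omega(R)\to0$. The Cauchy--Schwarz inequality gives
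\[
\E|y|\le\big(\E[Ry^2]\,\E R^{-1}\big)^{1/2}\to0,\qquad
\eps\E[R|y|]\le\eps\big(\E R\;\E[Ry^2]\big)^{1/2}\to0 .
\]
Hence $\E\mathcal E\to0$, and both $\eps(V-N)$ and $\eps(a(y)V-N)$ tend to $0$ in $L^1$. Averaging \eqref{eq:V2} now gives $\eps\E N\to\mathcal C(v)$.

Let $w\in C_c^\infty(0,\infty)$ and $\Phi'=w$. The second-order expansion of $\eps^{-2}\Delta\Phi(\eps V)$ has a remainder of expectation $O(\E[J^2\min\{1,\eps J\}])=o(1)$. So Lemma~\ref{le:V}b) gives
\[
0=\eps^{-2}\E\Delta\Phi(\eps V)=\E\,\mathcal A_vw(\eps V)+o(1).
\]
Let $\xi$ be a subsequential limit of the law of $\eps N$. It has no mass at $0$ or $\infty$, and $\int\mathcal A_vw\,d\xi=0$ for all $w$. By \eqref{eq:A}, the measure $\xi/\pi_v$ has zero distributional derivative. Thus $\xi$ has density $\pi_v$.
\end{proof}

\subsection{The Optimal Scheme}

\begin{theorem}\label{th:opt}
In heavy traffic the following hold.

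a) For every $x>0$,
\[
\liminf_{\eps\downarrow0}\ \inf\ \frac1H\sum_{t<H}\PP(\eps N_t>x)\ \ge\ \PP(G_{v^*}>x).
\]
The infimum is over all schemes, all initial backlogs and all $H\ge\eps^{-3}$.

b) With the infimum over all schemes,
\[
\lim_{\eps\downarrow0}\ \eps\inf\bar N=\mathcal C(v^*)=\frac12\Big(\sigma^2-e^{-2}+\frac{\sigma}{e\sqrt I}\Big).
\]

c) The scheme $g_{v^*}$ attains b), and attains a) for every $x$ in the long run, that is, with $H\to\infty$ first. So does a single scheme that does not depend on the arrival law. FASA attains neither bound, for any $\eta$, $\nu$ and $k_m$.
\end{theorem}

\begin{proof}
Step 1 bounds the loss that any scheme must incur while tracking the backlog. Step 2 turns this into a bound on the limit law. Step 3 shows that the bound is attained.

\subsection*{Step 1 - The Unavoidable Loss}
Write $L_t=L(N_t,p_t)$ and $T=\lceil\eps^{-3/2}\rceil$.

\begin{lemma}\label{le:loss}
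Fix $0<x_1<x_2$. Let $N_0=n$ with $\eps n\in[x_1,x_2]$, and let $S$ be the minimum of $T$ and the first $t$ with $|N_t-n|>n^{4/5}$. Then
\[
\E\sum_{t<S}L_t\ge(v^*-o(1))\frac{T}{2en},
\]
uniformly in $n$ and in the scheme, which may depend on $n$.
\end{lemma}
The proof is in Appendix~\ref{ap:loss}.

\subsection*{Step 2 - Comparison with the Gamma Law}
Take a sequence of schemes and horizons with limit law $\xi$. Let $\langle\cdot\rangle$ denote expectation averaged over $t<H$, and let $x_t=\eps N_t$. Fix $w\in C_c^\infty(0,\infty)$ with $w\ge0$, and let $\Phi'=w$.

When $x_t$ lies in the support of $w$, Lemma~\ref{le:prob}b) shows that $N_{t+1}-N_t$ has conditional mean $L_t-\eps-1/(2eN_t)+O(\eps^2)$. Its conditional second moment is $\Sigma^2+O(L_t)+o(1)$. So the conditional drift of $\eps^{-2}\Phi(x_t)$ is, uniformly in the state,
\begin{equation}\label{eq:dr}
w(x_t)\Big(\frac{L_t}\eps-1-\frac1{2ex_t}\Big)+\frac{\Sigma^2}2w'(x_t)+O\big(L_t|w'(x_t)|\big)+o(1).
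\end{equation}
The average of \eqref{eq:dr} tends to $0$, because $\Phi$ is bounded and $H\ge\eps^{-3}$. In particular $\langle w(x_t)L_t\rangle=O(\eps)$. Applying this to a function that equals $1$ on the support of $w$ gives $\langle L_t|w'(x_t)|\rangle\to0$.

Given the whole history up to slot $t$, the continuation of a scheme is again a scheme. We may therefore apply Lemma~\ref{le:loss} at every $t$ with $x_t$ in the support of $w$. Before the stopping time of that lemma, $w(x_{t+j})=w(x_t)+o(1)$. Thus, for every $t$,
\[
\E\sum_{j<T}w(x_{t+j})L_{t+j}\ge\eps T\Big(\E\frac{v^*w(x_t)}{2ex_t}-o(1)\Big).
\]
Sum over $t<H$ and divide by $\eps TH$. Each slot is counted at most $T$ times, and slots beyond $H$ contribute $O(T/(\eps H))=o(1)$. Hence
\[
\eps^{-1}\langle w(x_t)L_t\rangle\ge\Big\langle\frac{v^*w(x_t)}{2ex_t}\Big\rangle-o(1).
\]
Substitution in \eqref{eq:dr} yields $\int\mathcal A_{v^*}w\,d\xi\le0$ for all such $w$.

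By \eqref{eq:A}, the measure $\xi/\pi_{v^*}$ has a nonnegative distributional derivative on $(0,\infty)$. So $\xi$ has a density $f\pi_{v^*}$ there, with $f$ nondecreasing and $\int f\pi_{v^*}\le1$. The $\pi_{v^*}$-average of $f$ over $(0,x]$ is then at most $1$. Together with Lemma~\ref{le:any}b), this gives
\[
\xi[0,x]\le\PP(G_{v^*}\le x).
\]
Part a) follows, since the laws on $[0,\infty]$ form a compact set.

For every $x_0$, Fatou's lemma gives $\eps\bar N\ge\limsup_H\int\min\{x,x_0\}\,d\xi_{\eps,H}$. Let $\eps\downarrow0$ and then $x_0\to\infty$. This gives the lower bound in b).

\subsection*{Step 3 - Attaining the Bound}
Theorem~\ref{th:ht} and Lemma~\ref{le:reg} give the claims about $g_{v^*}$ and FASA, because $G_v$ is strictly stochastically increasing in $v$. They also complete b). It remains to learn the gain.

Run the schemes $g_\kappa$ from $(N_0,\hat N_0)=(0,1)$. The state $(0,1)$ occurs exactly when $p_t=1$ and $Z_t=0$, so the BS observes it. Its visits cut time into cycles, which are i.i.d.\ for a fixed gain. The BS sees the length $\Lambda$ of a cycle. It also sees the number $\Theta\le\Lambda$ of successes, which equals the number of arrivals in the cycle.

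By \eqref{eq:hit} and the finiteness of the stationary mean of $V$,
\[
\E\Lambda^2\le2\,\E\sum_{t<\Lambda}(\Lambda-t)\le C_\eps\,\E\sum_{t<\Lambda}V(X_t)<\infty .
\]
Wald's identities give $\E\Theta=\lambda\E\Lambda$ and $\E(\Theta-\lambda\Lambda)^2=\mathrm{Var}(A)\,\E\Lambda$.

The scheme is as follows. Cycles whose number is a perfect square use gain $1$. After each of them, compute from all such cycles so far
\[
\hat\lambda=\frac{\sum\Theta_i}{\sum\Lambda_i},\qquad
\hat\sigma^2=\frac{\sum(\Theta_i-\hat\lambda\Lambda_i)^2}{\sum\Lambda_i},\qquad
\hat\kappa=\max\Big\{\frac12,\frac{\hat\sigma}{\sqrt I}\Big\}.
\]
All other cycles use a current gain, initially $1$. It is replaced by $\hat\kappa$ whenever the two differ by more than $|e^{-1}-\hat\lambda|$.

Almost surely $\hat\kappa$ converges and $|e^{-1}-\hat\lambda|\to\eps>0$. So the gain changes only finitely often. Its final value is within $\eps$ of $\max\{1/2,\sqrt{\mathrm{Var}(A)/I}\}$, which tends to $v^*$.

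Only countably many gains can occur. Generate an i.i.d.\ sequence of cycles for each of them in advance. The strong law holds for all these sequences at once, and the square-numbered cycles have density zero. So the time averages of $N_t$ and $\ind\{\eps N_t>x\}$ converge almost surely to their stationary values under the final gain. The last assertion of Theorem~\ref{th:ht} completes the proof.
\end{proof}

Fast tracking is compatible with near-optimal delay. Add to $g_{v^*}$ the term
\[
m^\nu\big[\ind\{k=c\cdots c\}-(e-2)^m\,\ind\{k=0\cdots0\}\big].
\]
This adds to $\varphi$ an increasing function that vanishes at $1$, so the scheme remains regular. It changes $\gamma$ and $\tau$ by amounts exponentially small in $m$. Hence $v\to v^*$ as $m\to\infty$, while the drift $\varphi(\infty)$ exceeds $m^\nu$.

\section{Numerical Results}\label{sec:num}

The figures below are evaluations of the formulas above, not simulations. The ideal policy $p_t=1/N_t$ has $\eps\E N\to\mathcal C(0)$. This follows by averaging identity \eqref{eq:fac} below and using Lemmas~\ref{le:prob}b) and~\ref{le:any}b).

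For FASA with $\eta=1$, $\nu=2$ and $k_m=20$, formula \eqref{eq:gam} gives $\gamma\approx5.996$. Lemma~\ref{le:reg} then gives $v>\gamma/(2I)>3.4$. Under Poisson traffic we obtain the following values.

\begin{center}
\begin{tabular}{lcc}
\hline
Policy & $v$ & $\lim\eps\bar N$\\ \hline
Ideal policy & -- & $0.1163$\\
Optimal scheme & $0.6465$ & $0.2352$\\
PB-ALOHA & $0.7090$ & $0.2467$\\
FASA, $\eta=1$, $\nu=2$ & $>3.4$ & $>0.74$\\ \hline
\end{tabular}
\end{center}

Here $v_{\rm cr}=3-e^{-1}\approx2.632$, so this version of FASA is transient at $\lambda=e^{-1}$. As $\eta\to0$, the index of FASA tends to about $0.841$, so FASA is null recurrent for small $\eta$. Both cases of Theorem~\ref{th:stab}c) therefore occur.

For bursty traffic the ranking of FASA and PB-ALOHA is reversed. As $\sigma^2\to\infty$, the relative excess $\mathcal C(v)/\mathcal C(0)-1$ of a fixed regular scheme tends to $1/(2e\gamma)$. This is $20.9\%$ for PB-ALOHA and $3.1\%$ for the above FASA. These values are close to the $22\%$ and $2.5\%$ simulated in \cite{Wu}. For the optimal scheme the relative excess tends to $0$.

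\section{Conclusions}\label{sec:con}

FASA is stable under all stationary ergodic traffic of rate below $e^{-1}$. Under i.i.d.\ traffic, one explicit index determines both its behavior at rate $e^{-1}$ and its heavy-traffic delay. The least index of a regular scheme is $\sigma/\sqrt I$. The corresponding delay is optimal among all adaptive S-ALOHA schemes, and it can be attained without knowing the traffic.

We have not determined the delay under correlated traffic. At rate $e^{-1}$ we have not separated null recurrence from transience when the variance is infinite, or when $v=v_{\rm cr}$ and the logarithmic moment condition fails.

\appendices

\section{Proof of Lemma~\ref{le:prob}}\label{ap:prob}

a) Since $0\le e^{-1/\hat n}-(1-1/\hat n)\le1/(2\hat n^2)$, we have
\[
0\le e^{-j/\hat n}-(1-1/\hat n)^j\le je^{-(j-1)/\hat n}/(2\hat n^2).
\]
Hence $|P_i-q_i|\le C(\rho+\rho^2)e^{-\rho}/\hat n$. As $1/\hat n=(1+\rho)/r$, this is at most $C/r$.

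For $|y|\le1/2$ and large $r$,
\[
P_1=q_1\exp\big((2-\rho)/(2\hat n)+O(r^{-2})\big),
\]
which gives the expansion. In all other cases the expansion follows from the first bound.

b) We have $P^*(n)=(1-1/n)^{n-1}$, which gives the expansion. The inequality is an equality for $n=1$. For $j=n-1\ge1$ it reads $j(1+1/j)^{j+1}\ge ej+1$. Since $(1+1/j)^{j+1/2}\ge e$, the left side is at least
\[
e\sqrt{j(j+1)}\ge ej+e(\sqrt2-1)>ej+1 .
\]

c) The function $\rho(1-\rho/n)^{n-1}$ increases on $[0,1]$ and decreases on $[1,n]$. Its second derivative tends to $-1/e$ as $\rho\to1$ and $n\to\infty$. The claim follows.

\section{Proof of Lemma~\ref{le:any}}\label{ap:any}

Let $N_t=n$, and write $P_1$ for the success probability in slot $t$. Direct expansion and Lemma~\ref{le:prob}b) give
\begin{equation}\label{eq:fac}
\E\Delta[N(N-1)]=\E A(A-1)+2\big[n\lambda-(n-1+\lambda)P_1\big]\ge\E A(A-1)-2\eps(n-P_1).
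\end{equation}
Also $\lambda-P_1\ge-\eps-C/n$ for $n\ge1$.

a) Here $\eps\le0$. Let $f(x)=x(x-1)-(x-l)_+^2$, which is convex and Lipschitz on $[0,\infty)$. For $n\le l/2$,
\[
\E\Delta f\ge(2n-1)(\lambda-P_1)+\E[(A-B)^2;A\le l/2].
\]
For large $l$ this is at least a constant $c_0>0$ that does not depend on $l$. If $\E A^2<\infty$, this follows from \eqref{eq:fac}. If $\E A^2=\infty$, the first term is bounded below and the second tends to infinity.

For $n>l/2$ we have $0\le f'(n)\le2n$. Convexity gives $\E\Delta f\ge f'(n)(\lambda-P_1)\ge-C$, again independently of $l$.

Suppose that $\{N_t\}$ is tight. For large $l$, these bounds give $\E f(N_H)-f(N_0)\ge c_0H/2$ for all $H$. But $N_H/H\to0$ in probability, and $N_H/H$ is dominated by the uniformly integrable family $(N_0+\sum_{t<H}A_t)/H$. So $\E f(N_H)=o(H)$, a contradiction.

b) Choose a smooth $\Phi$ that equals $x^2$ on $[-1,1]$, is nondecreasing on $[0,\infty)$, and is constant on $[2,\infty)$. For $0<\delta<\min\{1,\beta\}$ let
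\[
f(n)=(\delta/\eps)^2\,\Phi\big(\eps(n-\tfrac12)/\delta\big).
\]
Then $f(n)=n(n-1)+1/4$ when $\eps n\le\delta$. There are three cases.
\begin{itemize}
\item If $\eps n<\delta/2$, then \eqref{eq:fac} gives $\E\Delta f\ge\beta-\delta-o(1)$. Jumps out of the quadratic region cost at most $C\E[J^2;\eps A>\delta/2]=o(1)$.
\item If $\delta/2\le\eps n\le3\delta$, then $0\le f'(n)\le C\delta/\eps$. Since $|f''|\le C$ everywhere, $\E\Delta f\ge-C$, with $C$ independent of $\delta$.
\item If $\eps n>3\delta$, then $\Delta f=0$ for small $\eps$.
\end{itemize}
Since $f=O(\eps^{-2})$ and $H\ge\eps^{-3}$, the average drift tends to $0$. Every limit law $\xi$ thus satisfies $(\beta-\delta)\,\xi\{0\}\le C\xi[\delta/2,3\delta]$. The right side tends to $0$ as $\delta\to0$.

\section{Proof of Lemma~\ref{le:reg}}\label{ap:reg}

Let $\varphi_0=q_c/(e-2)-q_0$. Then
\[
\varphi_0'=e^{-\rho}\Big(1+\frac\rho{e-2}\Big),\qquad \ell'=e^{-\rho}(\rho-1).
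\]
So $\varphi_0$ and $\varphi_0-\ell$ are strictly increasing and vanish at $1$, and $\varphi_0'(1)=I$.

For FASA,
\begin{equation}\label{eq:gam}
\varphi=\varphi_0+\eta\Big[\frac{\Pi(q_c(\rho))}{\Pi(q_c(1))}-\frac{\Pi(q_0(\rho))}{\Pi(q_0(1))}\Big],\qquad
\gamma=I+\frac\eta e\sum_{i\in\{0,c\}}\frac{\Pi'(q_i(1))}{\Pi(q_i(1))}.
\end{equation}
The bracket is increasing and vanishes at $1$, so (R2) holds. Condition (R1) is clear.

For $g_\kappa$, (R1) is again clear and $\varphi=\ell+\kappa\varphi_0$. Thus $\varphi>\ell$ on $(1,\infty)$ and $\gamma=\kappa I$. The function $e^\rho\varphi'$ is increasing, $\varphi(0)=e^{-1}-\kappa<0$, and $\varphi(1)=0$. Hence $\varphi<0$ on $[0,1)$. Here $h=\kappa s$, so $\tau^2=\kappa^2I$, which gives the formula for $v$.

For a general regular scheme, define
\begin{equation}\label{eq:u}
u(k,y)=\sum_{j=1}^{m-1}\big(\E_\rho[g(K_j)\mid K_0=k]-\varphi(\rho)\big).
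\end{equation}
This is smooth in $y$. Since $K_m$ is independent of $K_0$,
\begin{equation}\label{eq:poi}
\E_\rho[g(K_1)+u(K_1,y)\mid K_0=k]=\varphi(\rho)+u(k,y).
\end{equation}
Write $u(k)=u(k,0)$. At $\rho=1$, replacing $g$ by $h$ does not change \eqref{eq:u}. Therefore $U=h(K_1)+u(K_1)-u(K_0)$ has mean zero given $K_0$, and
\begin{equation}\label{eq:tau}
\E_1U^2=\E_1[h^2+2hu]=\tau^2 .
\end{equation}
Differentiating the product law of a word in $\rho$ gives
\[
\E_1[Us(Z_0)]=\sum_{j=1}^m\E_1[h(K_j)s(Z_0)]=\varphi'(1)+q_1'(1)=\gamma .
\]
It follows that
\[
\tau^2=\gamma^2/I+\E_1\big(U-\gamma s(Z_0)/I\big)^2,
\]
and so $v\ge\sigma\tau/\gamma\ge v^*$. For FASA the last expectation is positive. Indeed, if $K_0$ and $K_1$ consist of successes only, then $U=1-e^{-1}$ and $s(Z_0)=0$.

\section{Proof of Lemma~\ref{le:V}}\label{ap:V}

\subsubsection*{A conserved function}
Regard $\ell$ and $\varphi$ as functions of $y\in[-1,1]$, and put
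\[
b(y)=(1+y)\varphi-(1-y)\ell=(1-y)(\rho\varphi-\ell).
\]
By (R2), $b<0$ on $[-1,0)$ and $b>0$ on $(0,1)$. By (R1), $b(1)=2g(c\cdots c)>0$. Near $0$,
\[
\varphi=2\gamma y+O(y^2),\qquad b=2\gamma y+O(y^2),\qquad \ell=2y^2/e+O(y^3).
\]
Hence $yb(y)\ge c_0y^2$, and $\varphi/b$ and $\ell/b$ are smooth on $[-1,1]$. Define
\[
W(n,\hat n)=\frac r2\exp\int_0^y\frac{\ell+\varphi}{b}.
\]
Since $\partial_ny=(1-y)/r$ and $\partial_{\hat n}y=-(1+y)/r$, the partial derivatives of $W$ are
\[
W_n=\frac{2W}r\,\frac\varphi b=:a(y),\qquad W_{\hat n}=-\frac{2W}r\,\frac\ell b=-\frac y{e\gamma}+O(y^2).
\]
Thus $a>0$, $a(0)=1$, and
\begin{equation}\label{eq:cons}
W_n\ell+W_{\hat n}\varphi=0 .
\end{equation}
The function $W$ is smooth and homogeneous of degree one, so its $j$th derivatives are $O(r^{1-j})$. At $y=0$, the formula for $W_{\hat n}$ and Euler's identity give
\[
W_{nn}=W_{\hat n\hat n}=-W_{n\hat n}=1/(e\gamma r).
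\]
For $g_\kappa$, the positive functions $b/y$ and $\varphi/y$ are jointly smooth in $(\kappa,y)$. This makes all bounds below locally uniform in $\kappa$.

\subsubsection*{Correction for memory}
With $u$ from \eqref{eq:u}, let
\[
\chi(k)=\E_1[h(K_1)^2+2h(K_1)u(K_1)\mid K_0=k],\qquad
u_2(k)=\sum_{j=0}^{m-1}\big(\E_1[\chi(K_j)\mid K_0=k]-\tau^2\big).
\]
By \eqref{eq:tau}, $\chi$ has stationary mean $\tau^2$. Hence
\begin{equation}\label{eq:u2}
\E_1[u_2(K_1)\mid K_0=k]-u_2(k)=\tau^2-\chi(k).
\end{equation}
Define
\[
V=W+W_{\hat n}\,u(k,y)+\frac{u_2(k)}{2e\gamma r}+C_0,
\]
with $C_0$ so large that $V\ge1$. The stated bounds on $V$ and $|\Delta V|$ are immediate.

\subsubsection*{One-slot expansion}
Primes now denote the next state. Put
\[
D=\Delta n-\Delta\hat n,\qquad \Psi=\Delta\hat n+u(k',y)-u(k,y).
\]
We have $\Delta\hat n=g(k')$ except with probability $O(1/r)$. Indeed, by (R1), truncation at $1$ requires a bounded $\hat n$ and no collision, and Lemma~\ref{le:prob}a) bounds the probability of this. Together with \eqref{eq:poi} and Lemma~\ref{le:prob}a), this gives
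\begin{equation}\label{eq:Psi}
\E\Psi=\varphi+O(1/r).
\end{equation}

Along the segment from $(n,\hat n)$ to $(n',\hat n')$, the sum of the coordinates is at least $\max\{1,r-C\}\ge c_0r$. Also
\[
\Delta y=\frac{(1-y)\Delta n-(1+y)\Delta\hat n}{r'}=\frac Dr+O\Big(\frac{J(|y|+J_r)}r\Big),\qquad |\Delta y|\le CJ_r .
\]
Taylor's formula to first and second order now gives
\begin{align}
\Delta V&=a\Delta n+W_{\hat n}\Psi+O(JJ_r),\label{eq:e1}\\
\Delta V&=a\Delta n+W_{\hat n}\Psi+\frac{D^2-2u(k')D+u_2(k')-u_2(k)}{2e\gamma r}+O\Big(\frac{J^2(|y|+J_r)}r\Big).\label{eq:e2}
\end{align}
The term $D^2$ comes from the Hessian of $W$. The term $-2u(k')D$ comes from the change of $y$ in $W_{\hat n}u(k',y)$.

By \eqref{eq:cons}, \eqref{eq:Psi} and $W_{\hat n}=O(|y|)$,
\begin{equation}\label{eq:e3}
\E[-aB+W_{\hat n}\Psi]=-a/e+a(q_1-P_1)+O(|y|/r).
\end{equation}
Part a) follows from \eqref{eq:e1} and \eqref{eq:e3}, with $M$ the centered version of $-aB+W_{\hat n}\Psi$.

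For b), note that $D=A-e^{-1}-h(k')$ apart from truncation. Replacing the law of the result by $q(1)$ changes the mean of the numerator in \eqref{eq:e2} by $O(|y|+1/r)$. By \eqref{eq:u2}, that mean is therefore
\[
\sigma^2+\chi(k)+\big(\tau^2-\chi(k)\big)+O(\mathcal E)=2\gamma v+O(\mathcal E).
\]
Combine this with \eqref{eq:e3} and Lemma~\ref{le:prob}a) to get
\[
\E\Delta V=-\eps a+\frac{v-1}{er}+O(\mathcal E/r).
\]
Since $2V=r(1+O(|y|+1/r))$, this is the first formula in b). The second follows from $\Delta V=A-B+O(J(|y|+J_r))$ and $\E(A-B)^2=\Sigma^2+O(\mathcal E)$.

For c), let $F=W^dy^2$ and $F_d=F+F_{\hat n}u(k,y)$. The function $F$ is smooth and homogeneous of degree $d\le2$. This gives the bounds on $F_d$ and $|\Delta F_d|$, and
\[
\Delta F_d=F_n\Delta n+F_{\hat n}\Psi+O(J^2r^{d-2}).
\]
Hence $\E\Delta F_d=F_n(\ell-\eps)+F_{\hat n}\varphi+O(r^{d-2})$. Finally, by \eqref{eq:cons},
\[
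F_n\ell+F_{\hat n}\varphi=-2W^d\,y\,b(y)/r\le-c_0r^{d-1}y^2 .
\]

\section{Proof of Lemma~\ref{le:loss}}\label{ap:loss}

Condition on the seed, so that $p_t$ is a function of the past results. All estimates below are uniform in the scheme. Note that $T$ is of order $n^{3/2}$. Put
\[
\delta=n^{-1/20},\qquad \bar A_t=\min\{A_t,n^{1/40}\}-\E\min\{A,n^{1/40}\}.
\]
Call slot $t$ \emph{near} if $|np_t-1|\le\delta$, and \emph{far} otherwise. Define a law $Q_t$ on $\{0,1,c\}$ and a function $\theta_t$ on $\mathbb Z$ as follows.
\begin{itemize}
\item In a near slot, $Q_t=q(1)$, and $v^*\theta_t(j)$ is $jp_t-1$ clipped to $[-3\delta,3\delta]$.
\item In a far slot, $Q_t=(1-n^{-1/5})\,q(np_t)+n^{-1/5}q(1)$ and $\theta_t=0$.
\end{itemize}
Both objects depend only on $n$ and the past results. Set
\[
\vartheta_t=\bar A_t\theta_t(N_{t+1}),\qquad
\Xi_t=\log\frac{P_{Z_t}(N_t,p_t)}{Q_t(Z_t)}-\log(1+\vartheta_t).
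\]
Note that $|\bar A_t\theta_t(j)|\le Cn^{-1/40}$ for all $j$. The first term of $\Xi_t$ measures the information gained from the result. The second measures the uncertainty added by the arrivals.

\subsubsection*{1) A lower bound on the sum of $\Xi_t$}
Let $\varpi(j)=1/((j+1)(j+2))$, a probability law on $\mathbb Z_+$. We claim that, for $1\le j\le T$,
\begin{equation}\label{eq:kraft}
\E\Big[\varpi(N_j)\exp\Big(-\sum_{t<j}\Xi_t\Big);\,S=j\Big]\le1 .
\end{equation}
A path with results $z_t$, arrivals $a_t$ and backlogs $n_t$ contributes
\[
\varpi(n_j)\prod_{t<j}Q_t(z_t)\,\PP(A=a_t)\,\big(1+\bar a_t\theta_t(n_{t+1})\big).
\]
Fix the results. This fixes every $Q_t$ and $\theta_t$. Enlarge the sum by letting $n_j,a_0,\dots,a_{j-1}$ range freely over $\mathbb Z_+$, with the backlogs defined backward by $n_t=n_{t+1}-a_t+\ind\{z_t=1\}$. All added terms are nonnegative.

Now $n_{t+1}$ depends only on $n_j,a_{t+1},\dots,a_{j-1}$. Sum over $a_0$, then $a_1$, and so on. Each sum gives a factor $1$, because $\E\bar A_t=0$. The sum over $n_j$ also gives $1$. Finally $\prod_tQ_t(z_t)$ sums to $1$ over the results. This proves \eqref{eq:kraft}.

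Sum \eqref{eq:kraft} over $j$ and apply Jensen's inequality. Since $\E N_S\le n+T$,
\begin{equation}\label{eq:low}
\E\sum_{t<S}\Xi_t\ge-\log T-2\log(n+T+2)\ge-C\log n .
\end{equation}

\subsubsection*{2) An upper bound in each slot}
Let $t<S$, and write $\E_t$ for expectation given the history before slot $t$. The load $\rho=N_tp_t$ equals $np_t(1+O(n^{-1/5}))$. We show that
\begin{equation}\label{eq:up}
\E_t\Xi_t\le(2eI+o(1))L_t-\frac{Iv^*-o(1)}n .
\end{equation}

In a far slot, $|\rho-1|\ge\delta/2$, so $L_t\ge c_0n^{-1/10}$ by Lemma~\ref{le:prob}c). By Lemma~\ref{le:prob}a) and the boundedness of $\rho\,q_i'(\rho)$, we have $|P_i-Q_t(i)|\le Cn^{-1/5}$. Also $Q_t(i)\ge c_0n^{-1/5}$. Relative entropy is at most the $\chi^2$ divergence, so $\E_t\Xi_t\le Cn^{-1/5}$. This proves \eqref{eq:up} in a far slot.

In a near slot, $|\rho-1|\le2\delta$ and
\[
P_i-q_i(1)=q_i'(1)(\rho-1)+O\big((\rho-1)^2+1/n\big).
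\]
The first term of $\Xi_t$ therefore has mean $(I/2+o(1))(\rho-1)^2+o(1/n)$.

For the second term, write $N_{t+1}p_t-1=\rho-1+p_t(A_t-B_t)$. Clipping requires $A_t>c_0n^{19/20}$. By uniform integrability of $A^2$, it changes $\E_t\vartheta_t$ by $o(1/n)$. Since $A_t$ is independent of $B_t$ and $\E[\bar A_tA_t]\to\sigma^2$,
\[
\E_t\vartheta_t=\frac{\sigma^2+o(1)}{v^*n}=\frac{Iv^*+o(1)}n .
\]
Truncation does not increase variance. So Minkowski's inequality gives
\[
\E_t\vartheta_t^2\le(v^*)^{-2}\big((\sigma+o(1))|\rho-1|+Cn^{-39/40}\big)^2=(I+o(1))(\rho-1)^2+o(1/n),
\]
where the cross term is $O(n^{-41/40})$. Using $\log(1+\vartheta_t)\ge\vartheta_t-(1/2+o(1))\vartheta_t^2$, we obtain
\[
\E_t\Xi_t\le(I+o(1))(\rho-1)^2-\frac{Iv^*-o(1)}n .
\]
Lemma~\ref{le:prob}c) now gives \eqref{eq:up}.

\subsubsection*{3) Conclusion}
Let $\mathcal L=\E\sum_{t<S}L_t$. By \eqref{eq:low} and \eqref{eq:up},
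\begin{equation}\label{eq:fin}
\mathcal L\ge\frac{v^*-o(1)}{2en}\,\E S-C\log n .
\end{equation}
We may assume $\mathcal L\le v^*T/(2en)$, since otherwise the lemma holds. Before time $S$, the backlog has drift $L_t+O(1/n)$ and bounded conditional variance. Hence
\[
\E|N_S-n|\le C\sqrt T+\mathcal L+CT/n\le Cn^{3/4}.
\]
Markov's inequality gives $\PP(S<T)\le Cn^{-1/20}$, so $\E S=(1-o(1))T$. Since $\log n=o(T/n)$, the lemma follows from \eqref{eq:fin}.

\begin{thebibliography}{99}
\bibitem{Wu} H. Wu, C. Zhu, R. J. La, X. Liu, and Y. Zhang, ``Fast adaptive S-ALOHA scheme for event-driven M2M communications,'' arXiv:1208.3029, 2012.
\bibitem{HvL} B. Hajek and T. van Loon, ``Decentralized dynamic control of a multiaccess broadcast channel,'' \emph{IEEE Trans. Automat. Control}, vol. 27, 1982.
\bibitem{Kelly} F. P. Kelly, ``Stochastic models of computer communication systems,'' \emph{J. Roy. Statist. Soc. B}, vol. 47, 1985.
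\bibitem{Mik} V. A. Mikhailov, ``Geometrical analysis of the stability of Markov chains in $R^n_+$ and its application to throughput evaluation of the adaptive random multiple access algorithm,'' \emph{Problems Inform. Transmission}, vol. 24, pp. 47--56, 1988.
\bibitem{Riv} R. L. Rivest, ``Network control by Bayesian broadcast,'' \emph{IEEE Trans. Inform. Theory}, vol. 33, 1987.
\bibitem{Tsi} J. N. Tsitsiklis, ``Analysis of a multiaccess control scheme,'' \emph{IEEE Trans. Automat. Control}, vol. 32, 1987.
\bibitem{Clare} L. P. Clare, ``Control procedures for slotted Aloha systems that achieve stability,'' in \emph{Proc. ACM SIGCOMM}, 1986.
\bibitem{Tho} S. C. A. Thomopoulos, ``A simple and versatile decentralized control for slotted ALOHA, reservation ALOHA, and local area networks,'' \emph{IEEE Trans. Commun.}, vol. 36, 1988.
\bibitem{Haj} B. Hajek, ``Hitting-time and occupation-time bounds implied by drift analysis with applications,'' \emph{Adv. Appl. Probab.}, vol. 14, 1982.
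\bibitem{FHT} S. Foss, B. Hajek, and A. Turlikov, ``Doubly randomised protocols for a random multiple access channel with `success-nonsuccess' feedback,'' arXiv:1304.7626v3, 2016.
\bibitem{Lam} J. Lamperti, ``Criteria for the recurrence or transience of stochastic process. I,'' \emph{J. Math. Anal. Appl.}, vol. 1, 1960.
\bibitem{BFK} A. A. Borovkov, G. Fayolle, and D. A. Korshunov, ``Transient phenomena for Markov chains and applications,'' \emph{Adv. Appl. Probab.}, vol. 24, pp. 322--342, 1992.
\bibitem{TSM} S. Tatikonda, A. Sahai, and S. Mitter, ``Stochastic linear control over a communication channel,'' \emph{IEEE Trans. Automat. Control}, vol. 49, 2004.
\bibitem{MT} S. P. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}. Springer, 1993.
\end{thebibliography}

\end{document}
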